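# Leptin and Beurling densities from one averaging identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogorzelski, Richard and Strungaru proved that the Leptin and Beurling densities of a measure on a unimodular amenable group coincide. For translation bounded measures they also showed that these densities can be computed along any strong Følner net. We obtain both results from one application of Tonelli's theorem, using neither unimodularity nor translation boundedness. The same idea gives a short proof of their density formula for model sets.

## 1. The theorem and its background

Let $G$ be a locally compact Hausdorff group with left Haar measure $m$ and modular function $\Delta$, so that $m(Es)=\Delta(s)m(E)$. Let $\nu$ be a positive Borel measure that is *locally finite*, meaning finite on compact sets. Write $\mathcal K$ for the nonempty compact subsets of $G$, and $\mathcal K_p$ for those of positive Haar measure.

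For $K\in\mathcal K_p$ put
$$
d^-(K)=\inf_{s\in G}\frac{\nu(Ks)}{m(Ks)},\qquad
d^+(K)=\sup_{s\in G}\frac{\nu(Ks)}{m(Ks)}.
$$
The *Beurling densities* are $B^-=\sup_K d^-(K)$ and $B^+=\inf_K d^+(K)$.

For $K\in\mathcal K$ put
$$
\ell^-(K)=\inf_{A\in\mathcal K_p}\frac{\nu(KA)}{m(A)},\qquad
\ell^+(K)=\sup_{A\in\mathcal K_p}\frac{\nu(A)}{m(KA)},\qquad
c(K)=\inf_{A\in\mathcal K_p}\frac{m(KA)}{m(A)}.
$$
The *Leptin densities* are $L^-=\sup_K\ell^-(K)$ and $L^+=\inf_K\ell^+(K)$. *Leptin's invariant* is $I(G)=\sup_K c(K)$. Note that $1\le c(K)<\infty$.

A net $(A_i)$ in $\mathcal K_p$ is a *strong Følner net* if $m(\partial_KA_i)/m(A_i)\to0$ for every $K\in\mathcal K$, where
$$
\partial_KA=\{s\in G: Ks\text{ meets both }A\text{ and }G\setminus A\}.
$$
For unimodular $G$ we have $m(Ks)=m(K)$, and these are exactly the definitions of [PRS].

**Theorem 1.** *Let $\nu$ be a locally finite measure on any locally compact group $G$.*

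*(a) We have*
$$
B^-\le L^-\le I(G)\,B^-,\qquad I(G)^{-1}B^+\le L^+\le B^+.
$$

*(b) If $I(G)=1$, that is, if $G$ is amenable, then $B^-=L^-\le L^+=B^+$.*

*(c) Along every strong Følner net, $d^-(A_i)\to B^-$ and $d^+(A_i)\to B^+$ in $[0,\infty]$.*

As in [PRS], the words "that is" refer to the classical criterion that $G$ is amenable if and only if $I(G)=1$ [Pa, Cor. 4.14]. Otherwise we use only basic measure theory and topology.

### Previous results

For unimodular $G$, parts (a) and (b) are the main theorem of Pogorzelski, Richard and Strungaru [PRS, Thm. 4.3]. For unimodular $G$ and translation bounded $\nu$, part (c) is [PRS, Prop. 5.13]. Theirs is the simplest proof I know in that generality, and later work such as [BV, EV] quotes these results.

Several special cases are known from other work.

- Gröchenig, Kutyniok and Seip treated uniformly discrete sets in $\mathbb R^d$ by decomposition into boxes [GKS, Lemma 8].
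- Révész treated the upper density of measures on $\mathbb R^d$. He also proved a version of $L^+\le B^+$ for translation bounded measures on abelian groups [Ré, Thm. 3 and Lemma 1].
- Downarowicz, Huczek and Zhang proved (c) for subsets of countable amenable groups [DHZ, Lemma 2.9]. This is the argument adapted in [PRS].

### What is new

The right translates of a finite subset $K$ of a group cover each point exactly $|K|$ times. This familiar double counting underlies, for instance, the infimum rule in [DFR, Prop. 3.3], and I claim no novelty for it. The contribution here is that its continuous form gives one two-sided estimate, Lemma 2, which replaces all the auxiliary results used in [PRS] for these theorems.

| Statement | Proof in [PRS] | Proof here |
|---|---|---|
| $B^-\le L^-$ | Exchange identity (Lemma 4.4), pigeonhole lemma (4.5), an $\varepsilon$-argument | Lemma 2 with $E=KA$ |
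| $L^+\le B^+$ | Reversed pigeonhole lemma (Remark 4.6), another $\varepsilon$-argument | Lemma 2 with $E=A$ |
| Part (c) | Theorem 4.3, maximal packings (2.3, 2.4), boundary estimates (5.7, 5.10), a separate step for convergence | Lemma 2 with $E=As$ |

The theorem also becomes stronger. Unimodularity is unnecessary once $\nu(Ks)$ is normalised by $m(Ks)$. Translation boundedness is unnecessary because we never estimate the $\nu$-measure of a boundary.

## 2. Proof of Theorem 1

For $K,E\in\mathcal K$, consider the compact sets
$$
E_K=\{s:Ks\subseteq E\}=\bigcap_{k\in K}k^{-1}E,
\qquad
K^{-1}E=\{s:Ks\cap E\ne\varnothing\}.
$$

**Lemma 2.** *For $K\in\mathcal K_p$ and $E\in\mathcal K$,*
$$
d^-(K)\,m(E_K)\ \le\ \nu(E)\ \le\ d^+(K)\,m(K^{-1}E).
$$

*Proof.* For each $x\in G$, the substitution $s\mapsto s^{-1}$ gives
$$
\int_G\frac{1_{Ks}(x)}{m(Ks)}\,dm(s)
=\int_G\frac{1_K(xs^{-1})}{m(K)\Delta(s)}\,dm(s)
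=\int_G\frac{1_K(xs)}{m(K)}\,dm(s)=1.
$$
Integrate over $x\in E$ against $\nu$. By Tonelli's theorem (see the appendix if $G$ is not metrizable and $\nu$ is not regular),
$$
\nu(E)=\int_G\frac{\nu(E\cap Ks)}{m(Ks)}\,dm(s).\tag{1}
$$
The integrand is at least $d^-(K)$ on $E_K$, at most $d^+(K)$ everywhere, and zero outside $K^{-1}E$. ∎

**Proof of (a).** Let $K,A\in\mathcal K_p$. Apply the lower bound to $E=KA$, noting that $A\subseteq E_K$, and the upper bound to $E=A$:
$$
d^-(K)\le\frac{\nu(KA)}{m(A)},\qquad
\frac{\nu(A)}{m(K^{-1}A)}\le d^+(K).
$$
Thus $d^-(K)\le\ell^-(K)$ and $\ell^+(K^{-1})\le d^+(K)$. Hence $B^-\le L^-$ and $L^+\le B^+$.

The rest of (a), and (b), come straight from the definitions, as in [PRS]. Let $K\in\mathcal K$ and $A\in\mathcal K_p$. The ratio $r=m(KAs)/m(As)$ does not depend on $s$, so
$$
\ell^-(K)\le\inf_s\frac{\nu(KAs)}{m(As)}=r\,d^-(KA)\le rB^-,
\qquad
\ell^+(K)\ge\sup_s\frac{\nu(As)}{m(KAs)}=\frac{d^+(A)}r\ge\frac{B^+}r.
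$$
Optimising over $A$ gives
$$
\ell^-(K)\le c(K)B^-,\qquad \ell^+(K)\ge B^+/c(K).\tag{2}
$$
Now use $c(K)\le I(G)$ and optimise over $K$. ∎

**Proof of (b).** The equalities follow from (a). For $K,K'\in\mathcal K$ and $A\in\mathcal K_p$,
$$
\ell^-(K)\,m(A)\le\nu(KA)\le\ell^+(K')\,m(K'KA).
$$
Since $c(K'K)=1$, we get $\ell^-(K)\le\ell^+(K')$. Hence $L^-\le L^+$. ∎

**Proof of (c).** Let $K,A\in\mathcal K_p$ and put $\beta=m(\partial_KA)/m(A)$. For any $k\in K$ we have $A_K\subseteq k^{-1}A\subseteq K^{-1}A$. The middle set has measure $m(A)$, and the outer two differ by exactly $\partial_KA$. Therefore
$$
m(A_K)\ge(1-\beta)\,m(A),\qquad m(K^{-1}A)\le(1+\beta)\,m(A).
$$
Replacing $A$ by $As$ does not change $\beta$. So Lemma 2, applied to all the sets $E=As$, gives
$$
(1-\beta)\,d^-(K)\le d^-(A)\le d^+(A)\le(1+\beta)\,d^+(K).
$$
For fixed $K$ and $A=A_i$ we have $\beta\to0$. As $K$ is arbitrary,
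$$
\liminf_i d^-(A_i)\ge B^-,\qquad \limsup_i d^+(A_i)\le B^+.
$$
But $d^-(A_i)\le B^-$ and $d^+(A_i)\ge B^+$ for every $i$, by definition. ∎

**Remarks.**

1. Since $c(K)<\infty$, (2) shows that $B^-=0$ forces $L^-=0$, and that $B^+=\infty$ forces $L^+=\infty$. So (a) holds however $0\cdot\infty$ is interpreted.

2. The remaining assertions of [PRS, Prop. 5.13] are immediate. Since $d^-(A_i)\le\nu(A_i)/m(A_i)\le d^+(A_i)$, all cluster points of $\nu(A_i)/m(A_i)$ lie in $[B^-,B^+]$. Suppose also that $G$ is unimodular and $\nu$ is translation bounded, meaning $\sup_s\nu(Us)<\infty$ for a compact unit neighbourhood $U$. Then $B^+\le d^+(U)<\infty$.

3. Local finiteness cannot be dropped. On $\mathbb R$, let $\nu$ be $0$ on meagre Borel sets and $\infty$ on all others. Intervals show that $L^+=\infty$, whereas a Cantor set of positive measure shows that $B^+=0$.

## 3. The density formula for model sets

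This section is not needed for Theorem 1. It reproves the principal application in [PRS], their Theorem 7.2. The formula goes back to Meyer in the Euclidean case; see [PRS, §1] for its history. The proof in [PRS] constructs fundamental domains inside prescribed thin sets. As in Lemma 2, a partition of unity makes this construction unnecessary.

Let $G$ and $H$ be unimodular locally compact groups, and give $P=G\times H$ the product Haar measure $m_P$. Let $\Gamma$ be a countable discrete cocompact subgroup of $P$ that projects injectively to $G$ and densely to $H$. Let $v$ be its covolume. For relatively compact $W\subseteq H$, the counting measure of the set $\Lambda_W=\pi_G(\Gamma\cap(G\times W))$ is
$$
\nu(A)=\#\bigl(\Gamma\cap(A\times W)\bigr).
$$

**Theorem 3.** *If $G$ is amenable, the Leptin densities of $\nu$ satisfy*
$$
\frac{m_H(W^\circ)}v\le L^-\le L^+\le\frac{m_H(\overline W)}v.
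$$
*In particular, both equal $m_H(W)/v$ if $m_H(\partial W)=0$.*

*Proof.* Let $U$ be a compact symmetric unit neighbourhood in $H$. Since $\Gamma$ projects densely to $H$, we have $(G\times U^\circ)\Gamma=P$. By compactness of $P/\Gamma$, there is a compact symmetric $K\subseteq G$ such that $C=K\times U$ satisfies $C\Gamma=P$.

The sets $C\gamma$ form a locally finite cover of $P$. Take the standard partition of unity
$$
f_\gamma=\frac{1_{C\gamma}}{\sum_{\eta\in\Gamma}1_{C\eta}}\qquad(\gamma\in\Gamma).
$$
We have $f_\gamma(x)=f_e(x\gamma^{-1})$. Integrating $\sum_\gamma f_\gamma=1$ over $P/\Gamma$ therefore shows that each $f_\gamma$ has integral $v$. Since $f_\gamma$ vanishes outside $C\gamma$ and $C=C^{-1}$, every compact $E\subseteq P$ satisfies
$$
v\,\#(\Gamma\cap E)=\int_P\sum_{\gamma\in\Gamma\cap E}f_\gamma\,dm_P\le m_P(CE),
$$
$$
m_P(E)=\sum_{\gamma\in\Gamma}\int_E f_\gamma\,dm_P\le v\,\#(\Gamma\cap CE).
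$$

Let $A\subseteq G$ be compact. Apply the first inequality to $A\times\overline W$. Apply the second to $A\times Q$, where $Q$ is compact and $UQ\subseteq W$. This gives
$$
v\,\nu(A)\le m_G(KA)\,m_H(U\overline W),\qquad
m_G(A)\,m_H(Q)\le v\,\nu(KA).
$$
Hence $vL^+\le m_H(U\overline W)$ and $vL^-\ge m_H(Q)$.

Every compact $Q\subseteq W^\circ$ satisfies $UQ\subseteq W$ once $U$ is small enough. Regularity of $m_H$ now gives the two outer inequalities. The middle one is Theorem 1(b). ∎

## Appendix: measurability in (1)

Tonelli's theorem is applied to two finite measures, on the compact sets $E$ and $D=K^{-1}E$. The integrand is a continuous function times the indicator of the closed set
$$
Z(K)=\{(x,s)\in E\times D:xs^{-1}\in K\}.
$$
If $G$ is metrizable, this set is product measurable. If $\nu$ is a Radon measure, Tonelli's theorem for Radon products applies. The remaining case needs an argument, which is equally needed in [PRS, Lemma 4.4] and is left implicit there.

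We first find compact $G_\delta$ sets $K_0\subseteq K\subseteq K_1$ of equal Haar measure. This is an instance of the classical completion regularity of Haar measure [Ha, §64], and it has a short proof.

- Choose $g_n\in C_c(G)$ with $1_K\le g_n\le1$ and $\int g_n\,dm\to m(K)$. Put $K_1=\bigcap_n\{g_n=1\}$.
- Let $K_0$ be the support of $m|_K$. The function $u(g)=m(K_0\cap g^{-1}K_0)$ is continuous and at most $u(e)=m(K)$. If $u(g)=m(K)$, then $gK_0\subseteq K_0$, by the definition of support. The open sets $\{u>m(K)-1/n\}\,K_0$ all contain $K_0$. If $x$ lies in all of them, then $u$ attains the value $m(K)$ on the compact set $xK_0^{-1}$, so $x\in K_0$. Thus $K_0$ is a $G_\delta$.

A compact $G_\delta$ is the zero set of a continuous function. Continuous functions on $E\times D$ are product measurable, by the Stone–Weierstrass theorem. So, with $E$ and $D$ kept fixed, $Z(K_0)$ and $Z(K_1)$ are product measurable. Their difference is null, because its section at $x$ lies in the Haar null set $(K_1\setminus K_0)^{-1}x$.

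Since $Z(K_0)\subseteq Z(K)\subseteq Z(K_1)$, Tonelli's theorem for the completed product measure applies. It gives (1), with the integral taken against the completion of $m$.
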